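\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usetikzlibrary{shapes.geometric}
\usepackage{hyperref}

\tikzset{
dark/.style={circle,draw,fill=black,inner sep=0,minimum size=5pt},
light/.style={circle,draw,fill=white,inner sep=0,minimum size=5pt},
plus/.style={regular polygon,regular polygon sides=3,shape border rotate=180,
  draw,fill=black,inner sep=0,minimum size=11pt},
dup/.style={regular polygon,regular polygon sides=3,draw,fill=white,
  inner sep=0,minimum size=11pt},
gain/.style={regular polygon,regular polygon sides=3,shape border rotate=180,
  draw,inner sep=1pt}}

\newcommand{\Relk}{\mathrm{FinRel}_k}
\newcommand{\Vectk}{\mathrm{FinVect}_k}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\maps}{\colon}
\newcommand{\Define}[1]{{\bf\boldmath #1}}
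\newcommand{\rel}[1]{\textup{\textbf{(#1)}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Linear Relations by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Signal-flow diagrams with feedback describe linear relations between
finite-dimensional vector spaces over a field \(k\).  Baez and Erbele, and independently
Bonchi, Soboci\'nski and Zanasi, found equations between these diagrams from which all
others follow.  We give a short, self-contained proof of this theorem for every field.
The idea is that a wire carrying an unconstrained signal behaves like Haar measure: it
is normalized and invariant under translation.  The usual argument for the uniqueness of
Haar measure then shows that two diagrams parametrizing the same subspace are equal.  A
two-case calculation shows that every diagram without inputs is such a parametrization.
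The proof never uses seven of the 31 relations of Baez and Erbele, among them all four
Frobenius laws, so these are consequences of the rest.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Engineers describe a linear system by a `signal-flow diagram', in which signals travel
along wires and get added, copied, amplified and fed back.  Such a diagram imposes linear
equations on its inputs and outputs, so it determines a linear relation.  Many diagrams
determine the same relation, and one would like local rules that can turn any one of them
into any other.

Baez and Erbele \cite[Thm.\ 4]{BE} proved that 31 rules suffice.  In other words, they
gave a presentation of the symmetric monoidal category \(\Relk\) of finite-dimensional
vector spaces over a field \(k\) and linear relations, with direct sum as the tensor
product.  Bonchi, Soboci\'nski and Zanasi \cite{BSZ} independently obtained an equivalent
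presentation.  The first proof is a long case analysis of diagrams.  The second goes
through distributive laws and presentations of two intermediate categories.

Here we prove the theorem from three derived equations and two short lemmas.  We need no
Frobenius laws, no graph rewriting and no reduction to echelon form.  Apart from basic
linear algebra and the standard rules of symmetric monoidal categories, everything used
is proved below, including the presentation of linear maps.

Section \ref{sigflow} fixes notation and explains the idea.  Section \ref{finvect} treats
linear maps, and Section \ref{finrel} proves the main theorem.  Section \ref{example}
applies the method to a feedback loop.  Section \ref{conclusions} compares the proof with
earlier ones and records where its ingredients come from.

\section{Signal-flow diagrams}
\label{sigflow}

Fix a field \(k\).  A \Define{linear relation} from \(k^m\) to \(k^n\) is a subspace of
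\(k^m \oplus k^n\).  Linear relations compose as relations do, and a linear map is
identified with its graph.  We work with the strict skeletons of \(\Relk\) and of its
subcategory \(\Vectk\) of linear maps, writing \(n\) for the object \(k^n\).  These are
\Define{PROPs}: strict symmetric monoidal categories whose objects are the natural
numbers, tensored by addition.  We write \(gf\) for `first \(f\), then \(g\)', \(1_n\)
for an identity morphism, \(1\) for \(1_1\), \(\sigma_{m,n}\) for the braiding and
\(\sigma\) for \(\sigma_{1,1}\).

Signal-flow diagrams are read from top to bottom, and are built from these pieces:
\begin{center}
\begin{tikzpicture}[thick]
\node[plus] (m) at (0,0) {};
\draw (-.35,.6) -- (m) -- (.35,.6) (m) -- (0,-.6);
\node[dark] (e) at (1.5,.2) {};
\draw (e) -- (1.5,-.6);
\node[dup] (d) at (3,0) {};
\draw (2.65,-.6) -- (d) -- (3.35,-.6) (d) -- (3,.6);
\node[light] (b) at (4.5,-.2) {};
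\draw (b) -- (4.5,.6);
\node[gain] (c) at (6,.05) {\(c\)};
\draw (6,.6) -- (c) -- (6,-.6);
\draw (7.15,.6) -- (7.15,0) arc (180:360:.35) -- (7.85,.6);
\draw (8.65,-.6) -- (8.65,0) arc (180:0:.35) -- (9.35,-.6);
\node at (0,-1) {\(\mu\)};
\node at (1.5,-1) {\(\eta\)};
\node at (3,-1) {\(\Delta\)};
\node at (4.5,-1) {\(\eps\)};
\node at (6,-1) {\(\overline{c}\)};
\node at (7.5,-1) {\(\cup\)};
\node at (9,-1) {\(\cap\)};
\end{tikzpicture}
\end{center}
The first five are linear maps: \Define{addition} \(\mu \maps 2 \to 1\), \Define{zero}
\(\eta \maps 0 \to 1\), \Define{duplication} \(\Delta \maps 1 \to 2\), \Define{deletion}
\(\eps \maps 1 \to 0\), and \Define{scalar multiplication} \(\overline{c} \maps 1 \to 1\)
for each \(c \in k\).  (In \cite{BE}, \(\mu,\eta,\eps\) are called \(+,0,!\).)  The
\Define{cup} \(\cup \maps 2 \to 0\) and \Define{cap} \(\cap \maps 0 \to 2\) are both given
by the subspace \(\{(x,x) : x \in k\}\).

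Given generators and relations, we can form the PROP whose morphisms are formal
expressions in the generators, modulo the relations and the laws of strict symmetric
monoidal categories.  If the generators are morphisms of a PROP \(C\) in which the
relations hold, \Define{evaluation} is a strict symmetric monoidal functor \(\ev\) from
this formal PROP to \(C\).  We have a \Define{presentation} of \(C\) when \(\ev\) is full
and faithful.  That is, every morphism of \(C\) is the value of an expression, and two
expressions with the same value are connected by finitely many applications of the
relations and laws.

Our proof uses two composite diagrams, called \Define{codeletion} and \Define{cozero}:
\[ u = (\eps \oplus 1)\cap \maps 0 \to 1, \qquad\qquad z = \cup(\eta \oplus 1) \maps 1 \to 0. \]
The first produces an arbitrary signal, and the second requires a signal to vanish.
Feeding a copy of \(u\) into each input of a matrix \(A\) gives a diagram \([A]\) with no
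inputs, whose value is the subspace \(\im A\).  After bending inputs into outputs, the
theorem comes down to two claims: the diagram \([A]\) depends only on \(\im A\), and every
diagram with no inputs equals some \([A]\).

For the first claim, think of \([A]\) as the uniform probability distribution on
\(\im A\).  The sum of two independent uniform random vectors in the same subspace has
the distribution of the first, by translation invariance, and also that of the second.
So the two distributions agree.  This argument can be carried out with the diagram rules
alone, whatever the field.  For the second claim, the only real work is to attach \(z\)
to one output of \([A]\).  The first claim lets us choose \(A\) so that this is easy.

\section{A presentation of \(\Vectk\)}
\label{finvect}

Let \(\QQ\) be the PROP with generators \(\mu,\eta,\Delta,\eps,\overline{c}\) and the
following relations, numbered as in \cite{BE}.  Here \(b,c\) range over \(k\).
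\[
\begin{array}{rl@{\qquad}rl}
\rel{1} & \mu(\eta \oplus 1) = 1 &
\rel{2} & \mu(1 \oplus \mu) = \mu(\mu \oplus 1) \\[2pt]
\rel{3} & \mu\sigma = \mu &
\rel{4} & (\eps \oplus 1)\Delta = 1 \\[2pt]
\rel{5} & (1 \oplus \Delta)\Delta = (\Delta \oplus 1)\Delta &
\rel{6} & \sigma\Delta = \Delta \\[2pt]
\rel{7} & \Delta\mu = (\mu \oplus \mu)(1 \oplus \sigma \oplus 1)(\Delta \oplus \Delta) &
\rel{8} & \Delta\eta = \eta \oplus \eta \\[2pt]
\rel{9} & \eps\mu = \eps \oplus \eps &
\rel{10} & \eps\eta = 1_0 \\[2pt]
\rel{11} & \overline{bc} = \overline{b}\;\overline{c} &
\rel{12} & \overline{b+c} = \mu(\overline{b} \oplus \overline{c})\Delta \\[2pt]
\rel{13} & \overline{1} = 1 &
\rel{14} & \overline{0} = \eta\eps \\[2pt]
\rel{15} & \mu(\overline{c} \oplus \overline{c}) = \overline{c}\mu &
\rel{16} & \overline{c}\eta = \eta \\[2pt]
\rel{17} & (\overline{c} \oplus \overline{c})\Delta = \Delta\overline{c} &
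\rel{18} & \eps\overline{c} = \eps
\end{array}
\]
Each is visibly a true equation between linear maps, so we have
\(\ev \maps \QQ \to \Vectk\).  We show this is an isomorphism by a standard argument
\cite{Fox,Lawvere}.

Relations \rel{4}--\rel{6} make the object \(1\) a cocommutative comonoid.  Its \(n\)-fold
tensor power is again one, with comultiplication \(\Delta_n \maps n \to 2n\) and counit
\(\eps_n \maps n \to 0\).  Define
\(\pi_i = \eps_{i-1} \oplus 1 \oplus \eps_{n-i} \maps n \to 1\).

\begin{lemma} \label{products}
In \(\QQ\), for any \(f_1, \dots, f_n \maps m \to 1\) there is a unique morphism
\(f = \langle f_1, \dots, f_n \rangle \maps m \to n\) with \(\pi_i f = f_i\) for all \(i\).
\end{lemma}

\begin{proof}
Each generator is a comonoid homomorphism.  This holds for \(\mu\) and \(\eta\) by
\rel{7}--\rel{10}, for \(\overline{c}\) by \rel{17} and \rel{18}, and for \(\Delta\) and
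\(\eps\) in any cocommutative comonoid.  Braidings are homomorphisms too, and
homomorphisms are closed under composing and tensoring.  So every \(h \maps m \to n\) obeys
\[ \Delta_n h = (h \oplus h)\Delta_m, \qquad \eps_n h = \eps_m . \]
Taking \(n = 0\) shows that \(0\) is terminal.  Now let \(\rho = 1_p \oplus \eps_q\) and
\(\rho' = \eps_p \oplus 1_q\).  For \(f \maps m \to p\) and \(g \maps m \to q\), the
morphism \(h = (f \oplus g)\Delta_m\) has \(\rho h = f\) and \(\rho' h = g\) by the counit
laws.  Conversely, any \(h \maps m \to p+q\) is determined by \(\rho h\) and \(\rho' h\), since
\[ (\rho h \oplus \rho' h)\Delta_m = (\rho \oplus \rho')\Delta_{p+q}\, h = h. \]
Thus \(p+q\) is a product of \(p\) and \(q\), and the lemma follows by induction on \(n\).
\end{proof}

\begin{thm} \label{presvk}
The functor \(\ev \maps \QQ \to \Vectk\) is an isomorphism of PROPs.
\end{thm}

\begin{proof}
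On the set \(\QQ(m,1)\) define
\[ f + g = \mu\langle f,g \rangle, \qquad 0 = \eta\eps_m, \qquad c \cdot f = \overline{c}f . \]
Precomposing \rel{1}--\rel{3} and \rel{11}--\rel{16} with tuples of morphisms gives the
vector space axioms.  For instance, \rel{12} and \(\Delta f = \langle f,f \rangle\) give
\((b+c) \cdot f = b \cdot f + c \cdot f\), and \rel{12}--\rel{14} make \((-1) \cdot f\) an
additive inverse of \(f\).  Precomposition with any \(h \maps \ell \to m\) is linear,
because \(\langle f,g \rangle h = \langle fh,gh \rangle\) and \(\eps_m h = \eps_\ell\).

For an \(n \times m\) matrix \(A\), use Lemma \ref{products} to define
\(F(A) \maps m \to n\) by
\[ \pi_i F(A) = \sum_j A_{ij} \cdot \pi_j . \]
Then \(F\) preserves identities, and it preserves composition since
\[ \pi_i F(A)F(C) = \sum_j A_{ij} \cdot \pi_j F(C) = \sum_{j,l} A_{ij}C_{jl} \cdot \pi_l
   = \pi_i F(AC). \]
It preserves direct sums and braidings, as one again sees by composing with each
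\(\pi_i\).  It also sends the matrix of each generator to that generator.  Indeed
\(\pi_1 + \pi_2 = \mu\), the zero of \(\QQ(0,1)\) is \(\eta\),
\(c \cdot 1 = \overline{c}\), \(\pi_i\Delta = 1\), and \(\eps\) is the only morphism
\(1 \to 0\).  Hence \(F \circ \ev\) is the identity.  So is \(\ev \circ F\), because
\(\ev\) takes the \(\pi_i\) to the coordinate functions and preserves linear combinations.
\end{proof}

\section{A presentation of \(\Relk\)}
\label{finrel}

We now add the cup and cap.  Their nested versions are defined by
\(\cup_0 = \cap_0 = 1_0\) and
\[ \cup_{n+1} = \cup(1 \oplus \cup_n \oplus 1), \qquad
   \cap_{n+1} = (1 \oplus \cap_n \oplus 1)\cap . \]
They let us turn generators around.  Besides \(\eps^\dagger = u\) and
\(\eta^\dagger = z\), we get
\begin{align*}
\mu^\dagger &= (1_2 \oplus \cup)(1_2 \oplus \mu \oplus 1)(\cap_2 \oplus 1), \\
\Delta^\dagger &= (\cup_2 \oplus 1)(1_2 \oplus \Delta \oplus 1)(1_2 \oplus \cap), \\
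\overline{c}^{\,\dagger} &= (\cup \oplus 1)(1 \oplus \overline{c} \oplus 1)(1 \oplus \cap).
\end{align*}
Each \(g^\dagger\) evaluates to the converse of the relation \(g\).  Of the thirteen
remaining relations in \cite{BE}, we shall use these six:
\[
\begin{array}{rl@{\qquad\qquad}rl}
\rel{19} & (\cup \oplus 1)(1 \oplus \cap) = 1 &
\rel{20} & (1 \oplus \cup)(\cap \oplus 1) = 1 \\[2pt]
\rel{26} & z\eta = 1_0 &
\rel{28} & \eps u = 1_0 \\[2pt]
\rel{29} & \cup(\overline{-1} \oplus 1) = z\mu &
\rel{30} & \cap = \Delta u
\end{array}
\]
The other seven are:
\[
\begin{array}{rl}
\rel{21},\rel{22} & (\mu \oplus 1)(1 \oplus \mu^\dagger) = \mu^\dagger\mu
   = (1 \oplus \mu)(\mu^\dagger \oplus 1) \\[2pt]
\rel{23},\rel{24} & (\Delta^\dagger \oplus 1)(1 \oplus \Delta) = \Delta\Delta^\dagger
   = (1 \oplus \Delta^\dagger)(\Delta \oplus 1) \\[2pt]
\rel{25},\rel{27} & \mu\mu^\dagger = 1, \qquad \Delta^\dagger\Delta = 1 \\[2pt]
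\rel{31} & \overline{c}^{\,\dagger} = \overline{c^{-1}} \quad \text{for } c \ne 0 .
\end{array}
\]
All thirteen hold in \(\Relk\).  Both sides of \rel{19}, \rel{20}, \rel{25} and \rel{27}
say that the output equals the input.  The expressions in \rel{21}--\rel{22} say that the
inputs and outputs have the same sum, and those in \rel{23}--\rel{24} say that all four
signals agree.  Relations \rel{26} and \rel{28} hold because there is only one linear
relation \(0 \to 0\).  Both sides of \rel{29} say that the inputs sum to zero, and both
sides of \rel{30} say that the outputs agree.  Finally, \rel{31} says that \(x = cy\) if
and only if \(y = c^{-1}x\).

Let \(\PP\) be the PROP with generators \(\mu,\eta,\Delta,\eps,\overline{c},\cup,\cap\) and
only the 24 relations \rel{1}--\rel{20}, \rel{26} and \rel{28}--\rel{30}.  We have
\(\ev \maps \PP \to \Relk\).  Theorem \ref{presvk} gives a strict symmetric monoidal
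functor \(\Vectk \cong \QQ \to \PP\).  So we may regard any matrix as a morphism of
\(\PP\), and \emph{any true equation between matrices holds in \(\PP\)}.  We use this
without further comment.  For matrices \(A\) and \(C\) with the same number of rows,
\((A \mid C)\) is the block matrix obtained by placing them side by side.  Matrices with
no rows or no columns are allowed.

By induction \rel{19} gives \((\cup_m \oplus 1_m)(1_m \oplus \cap_m) = 1_m\).  Thus, in
both \(\PP\) and \(\Relk\), a morphism \(f \maps m \to n\) can be recovered from its
\Define{name} \(\widehat{f} = (1_m \oplus f)\cap_m \maps 0 \to m+n\):
\begin{equation} \label{bend}
f = (\cup_m \oplus 1_n)(1_m \oplus \widehat{f}\,). \tag{$*$}
\end{equation}
Write \(u_s \maps 0 \to s\) for the direct sum of \(s\) copies of \(u\), and for a matrix
\(A \maps s \to n\) define
\[ [A] = A u_s \maps 0 \to n . \]
Since \(\ev(u)\) is all of \(k\), we have \(\ev[A] = \im A\).

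\begin{lemma} \label{gensrk}
The functor \(\ev \maps \PP \to \Relk\) is full.
\end{lemma}

\begin{proof}
The name of a linear relation \(L \maps m \to n\) is a subspace of \(k^{m+n}\), so it is
\(\im A\) for some matrix \(A\).  By \eqref{bend}, \(L\) is the value of
\((\cup_m \oplus 1_n)(1_m \oplus [A])\).
\end{proof}

For faithfulness we need three derived equations.  Here are the last two as diagrams,
with \(u\) and \(z\) drawn as upside-down copies of \(\eps\) and \(\eta\):
\begin{center}
\begin{tikzpicture}[thick]
\node[light] (u) at (0,.7) {};
\node[dup] (d) at (0,.1) {};
\node[dark] (z) at (-.35,-.45) {};
\draw (u) -- (d) -- (z) (d) -- (.35,-.45) -- (.35,-.7);
\node at (1,0) {\(=\)};
\node[dark] (e) at (1.7,.2) {};
\draw (e) -- (1.7,-.7);
\node[light] (v) at (4.15,.45) {};
\node[plus] (m) at (4.5,-.1) {};
\draw (v) -- (m) -- (4.85,.45) -- (4.85,.7) (m) -- (4.5,-.7);
\node at (5.5,0) {\(=\)};
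\node[light] (p) at (6.2,.2) {};
\node[light] (q) at (6.2,-.2) {};
\draw (6.2,.7) -- (p) (q) -- (6.2,-.7);
\end{tikzpicture}
\end{center}
The one on the right is translation invariance.

\begin{lemma} \label{derived}
Let \(D \maps 2 \to 1\) be the matrix \((-1 \;\; 1)\).  In \(\PP\) we have
\[ \textup{(a)}\;\; \cup = zD, \qquad
   \textup{(b)}\;\; (z \oplus 1)\Delta u = \eta, \qquad
   \textup{(c)}\;\; \mu(u \oplus 1) = u\eps . \]
\end{lemma}

\begin{proof}
For (a), precompose \rel{29} with \(\overline{-1} \oplus 1\).  For (b), use \rel{30}, the
definition of \(z\), and \rel{19}:
\[ (z \oplus 1)\Delta u = (z \oplus 1)\cap = (\cup \oplus 1)(1 \oplus \cap)\eta = \eta . \]
For (c), the definition of \(u\) and \rel{20} give
\[ \cup(u \oplus 1) = \eps(1 \oplus \cup)(\cap \oplus 1) = \eps . \]
The matrices \(D(\mu \oplus 1)\) and \(D(1 \oplus D)\) both equal \((-1 \;\; {-1} \;\; 1)\),
so \(\cup(\mu \oplus 1) = \cup(1 \oplus D)\) by (a).  Precomposing with \(u \oplus 1_2\)
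yields
\[ \cup\bigl(\mu(u \oplus 1) \oplus 1\bigr) = \cup(u \oplus 1)D = \eps D
   = \eps \oplus \eps = \cup(u\eps \oplus 1). \]
This proves (c), since by \rel{19} any \(f \maps 1 \to 1\) can be recovered from
\(g = \cup(f \oplus 1)\) as \((g \oplus 1)(1 \oplus \cap)\).
\end{proof}

Next comes the averaging argument.

\begin{lemma} \label{unique}
If matrices \(A \maps s \to n\) and \(C \maps t \to n\) have the same image, then
\([A] = [C]\) in \(\PP\).
\end{lemma}

\begin{proof}
Let \(\mu_s = (1_s \mid 1_s)\) be addition on \(k^s\).  Taking \(s\) copies of Lemma
\ref{derived}(c) side by side and reordering the wires gives
\(\mu_s(u_s \oplus 1_s) = u_s\eps_s\).  Since \(\im C \subseteq \im A\), we can write
\(C = AX\) for a matrix \(X\).  Then \((A \mid C) = A\mu_s(1_s \oplus X)\), and so
\[ [(A \mid C)] = A\mu_s(u_s \oplus 1_s)Xu_t = Au_s\eps_sXu_t = Au_s\eps_tu_t = [A], \]
where the last step is \rel{28}.  By symmetry \([(C \mid A)] = [C]\).  Finally
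\([(A \mid C)] = [(C \mid A)]\), because \((A \mid C) = (C \mid A)\sigma_{s,t}\) and
\(\sigma_{s,t}u_{s+t} = u_{s+t}\) by naturality of the braiding.
\end{proof}

\begin{lemma} \label{exists}
Every morphism \(0 \to n\) in \(\PP\) equals \([A]\) for some matrix \(A\).
\end{lemma}

\begin{proof}
By \rel{30} and Lemma \ref{derived}(a), \(\PP\) is generated by matrices, \(u\) and \(z\).
Braidings are matrices, and we can use them to move any \(u\) or \(z\) to the leftmost
wire.  So every morphism of \(\PP\) is a composite of matrices and morphisms of the form
\(u \oplus 1_p\) or \(z \oplus 1_p\).  Since \(1_0 = [1_0]\), it suffices to check that
following \([A]\) by one of these gives a morphism of the same form.  For a matrix \(M\)
and for \(u\) this is immediate:
\[ M[A] = [MA], \qquad (u \oplus 1_p)[A] = [1 \oplus A]. \]

For \(z\), let \(V = \im A \subseteq k \oplus k^p\), and choose a matrix
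\(C \maps t \to p\) with image \(\{w \in k^p : (0,w) \in V\}\).  We claim that
\((z \oplus 1_p)[A] = [C]\).  By Lemma \ref{unique} we may replace \(A\) by any matrix with
image \(V\).  There are two cases.

\begin{itemize}
\item \emph{Every vector in \(V\) has first coordinate zero.}  Take
\(A = \eta \oplus C\).  Then \rel{26} gives
\[ (z \oplus 1_p)[A] = z\eta \oplus [C] = [C]. \]

\item \emph{Some vector in \(V\) has nonzero first coordinate.}  Rescale it to
\((1,b)\), and take
\[ A = \begin{pmatrix} 1 & 0 \\ b & C \end{pmatrix}
     = \bigl(1 \oplus (b \mid C)\bigr)(\Delta \oplus 1_t). \]
This has image \(V\), since for any \((x,w) \in V\) we have \(w - xb \in \im C\).  Then
Lemma \ref{derived}(b) gives
\[ (z \oplus 1_p)[A] = (b \mid C)\bigl((z \oplus 1)\Delta u \oplus u_t\bigr)
   = (b \mid C)(\eta \oplus u_t) = Cu_t = [C]. \qedhere \]
\end{itemize}
\end{proof}

\begin{thm} \label{presrk}
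For any field \(k\), the object \(k\), the morphisms
\(\mu,\eta,\Delta,\eps,\overline{c},\cup,\cap\) and the relations \rel{1}--\rel{31} give a
presentation of the symmetric monoidal category \(\Relk\).  This remains true if
\rel{21}--\rel{25}, \rel{27} and \rel{31} are omitted.
\end{thm}

\begin{proof}
Suppose \(f,g \maps m \to n\) in \(\PP\) have the same value in \(\Relk\).  Then so do
their names.  By Lemma \ref{exists}, \(\widehat{f} = [A]\) and \(\widehat{g} = [C]\) for
some matrices \(A\) and \(C\), and evaluating gives \(\im A = \im C\).  Hence
\(\widehat{f} = \widehat{g}\) by Lemma \ref{unique}, and \(f = g\) by \eqref{bend}.  So
\(\ev \maps \PP \to \Relk\) is faithful, and it is full by Lemma \ref{gensrk}.  This proves
the second statement.  The seven omitted relations hold in \(\Relk\), so by faithfulness
they already hold in \(\PP\).  Imposing them changes nothing, which proves the first.
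\end{proof}

\section{An example}
\label{example}

The proof tells us how to simplify any diagram: express the cups and caps using \(z\) and
\(u\), collect everything else into a matrix, and then solve the constraints.  Consider a
negative feedback loop with forward gain \(a\) and sensor gain \(b\), where \(a,b \in k\).
Let \(M \maps 2 \to 2\) be the matrix sending \((w,r)\) to \((y,y)\), with
\(y = a(r - bw)\).  Here \(r\) is the reference signal and \(w\) is the signal being fed
back.  Closing the loop gives
\[ f = (\cup \oplus 1)(1 \oplus M)(\cap \oplus 1) \maps 1 \to 1 . \]
The name of \(f\) has two caps and one cup.  Substituting \(\cap = \Delta u\) and
\(\cup = zD\), we obtain
\[ \widehat{f} = (z \oplus 1_2)[A], \qquad
   A = \begin{pmatrix} -(1+ab) & a \\ 0 & 1 \\ -ab & a \end{pmatrix}. \]
The columns of \(A\) correspond to \(w\) and \(r\), and its rows to \(y - w\), \(r\) and
\(y\).  By the proof of Lemma \ref{exists}, \(\widehat{f} = [C]\), where the columns of
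\(C\) span the pairs \((r,y)\) allowed by the constraint \((1+ab)w = ar\).

If \(1 + ab \ne 0\), we can take \(C\) to be the single column \((1,\, a/(1+ab))\).  Thus
\(f\) rewrites to multiplication by the familiar closed-loop gain \(a/(1+ab)\).  If
\(1 + ab = 0\), we can take the column \((0,1)\).  Then \(f\) rewrites to \(uz\), which
forces its input to vanish and leaves its output free.

\section{Conclusions}
\label{conclusions}

We finish by comparing this proof with its predecessors.  Baez and Erbele \cite{BE}
describe a subspace by a system of equations and add one generator at a time.  The hard
part of their induction is to push \(\Delta^\dagger\) and \(\mu^\dagger\) through the layers
of a matrix diagram, which takes several levels of subcases.  They then realize the
elementary row operations by rewriting.  In our proof \(\Delta^\dagger\) and
\(\mu^\dagger\) play no role, and after Theorem \ref{presvk} we never look inside a matrix
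diagram.  Our Lemma \ref{derived}(c) is their derived relation (D7).

Bonchi, Soboci\'nski and Zanasi \cite{BSZ} first present the PROPs of spans and of cospans
of matrices, using distributive laws and a diagrammatic computation of kernels.  They
then glue these by a pushout, a step that Fong and Zanasi \cite{FZ} later put in a general
setting.  That route is longer, but it yields more: it covers the two intermediate PROPs,
and it works over any principal ideal domain.  Paix\~ao, Rufino and Soboci\'nski
\cite{PRS} have given another axiomatization of linear relations, using inequalities.

The closest earlier proof we know is Kissinger's \cite[Sec.\ 3]{Kissinger}, for the
phase-free ZX calculus, which corresponds to the field with two elements.  He also bends
inputs into outputs, and his `Z-X normal form' is our \([A]\).  He reaches this form by
graph rewriting, using spider fusion, a many-legged bimonoid law and a termination
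argument.  He then changes spanning sets by diagrammatic elementary operations.  We follow
the same outline, but Lemmas \ref{exists} and \ref{unique} replace these two stages, for
all fields at once.  Proving uniqueness first is what makes existence short.  Writing a
subspace as a matrix applied to codeletions is standard in graphical linear algebra; see
for example Stein, Zanasi, Piedeleu and Samuelson \cite{SZPS}, who treat Gaussian
distributions in a similar way.

The other ingredients are classical.  Theorem \ref{presvk} appears in \cite{BE,BSZ}, and
Wadsley and Woods \cite{WW} extended it to commutative rigs.  Our proof of it combines
Fox's characterization of cartesian categories \cite{Fox} with Lawvere's view of algebraic
theories \cite{Lawvere}.  In the language of Hopf algebras, Lemma \ref{derived}(c) and
relation \rel{28} say that \(u\) is a normalized integral, and Lemma \ref{unique} adapts
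the textbook proof that such an integral is unique.  That integrals give rise to Frobenius
structures goes back to Larson and Sweedler \cite{LS}, and Collins and Duncan \cite{CD}
developed this in symmetric monoidal categories.  The redundancy of the Frobenius laws
\rel{21}--\rel{24} is therefore to be expected.  What we have not seen before is the use
of the uniqueness argument for integrals to prove that the relations are complete.

\end{document}
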